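# Complete Intersections, Splitting and Todd Denominators

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper determines the exponent that is needed, in the stable range, in Mandal's theorem on projective modules that map onto complete intersections. All rings are commutative and all projective modules are finitely generated.

Let $A$ be a noetherian ring of dimension $n$ and let $f_1,\dots,f_r$ be a regular sequence in $A$. For $m\ge 0$ we write
$$J(m)=(f_1,\dots,f_{r-1},f_r^m),$$
so that $J(0)=A$. Let $I$ be an ideal comaximal with $J(1)$ that contains a nonzero divisor. For these ideals, the central theorem of Mandal [Ma1, (3.1)] says that if a projective module $Q$ of rank $r$ maps onto $I\,J((r-1)!)$, then some module $Q'$ stably isomorphic to $Q$ maps onto $I$. The case $I=A$ is his splitting theorem [Ma1, (3.4)]: $[Q]=[Q_0\oplus A]$ in $K_0(A)$ for some projective module $Q_0$.

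We ask when one can take $Q'=Q$, and what the right exponent is. The answer depends on the number $e=n-r+1$. Put
$$N_e=2^{\delta}\prod_{p}p^{\lfloor e/(p-1)\rfloor},$$
where $\delta=1$ if $e\equiv 2 \pmod 4$ and $\delta=0$ otherwise. The product is the $e$-th Todd denominator, and $N_0,N_1,N_2,\ldots=1,2,24,24,720,1440,\dots$

The paper is in two parts. Part One (Sections 1–4) proves the splitting theorems. Part Two (Sections 5–6) constructs projective modules, both to show sharpness and to realize Chern classes.

### Discussion on Part One (Sections 1–4)

The main result (3.2) is the following. *Let $r\le n\le 2r-3$. If $A$ contains $\overline{\mathbb Q}$, if $N_e$ divides $m$, and if a projective module $Q$ of rank $r$ maps onto $J(m)$, then $Q\cong Q_0\oplus A$. For every such pair $(r,n)$, this fails for every $m$ not divisible by $N_e$.*

Thus the stable splitting becomes an actual splitting, and the factorial is replaced by the best possible constant. For instance, when $n=r+1$ and $r\ge4$, the exponent is $24$. The ring need not be smooth or of finite type.

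The splitting follows from a periodicity theorem (3.1): *if $Q$ maps onto $IJ(m)$ and $\dim A/I\le r-2$, then $Q$ itself maps onto $IJ(m')$ for every $m'\equiv m \pmod{N_e}$.* For $\mathbb Q$-algebras the same holds with $2N_{e+1}$ in place of $N_e$.

Mandal's conclusion in $K_0(A)$ needs no restriction on $r$ and $n$. We prove (3.3) that *for algebras over $\overline{\mathbb Q}$ his exponent $(r-1)!$ can be replaced by $\gcd((r-1)!,N_e)$, and for arbitrary noetherian rings it can be replaced by a number that depends only on $n-r$.*

Earlier splitting theorems mostly concern $r=n$. In that case Mohan Kumar [Mk] obtained a splitting with $m=1$ for reduced affine algebras over algebraically closed fields. Sridharan [Sr] obtained a stable splitting with $m=1$ when $n$ is even and $\det Q$ is trivial. For $\mathbb Q$-algebras the case $r=n$ belongs to the theory of Euler class groups [BS], [DM], and we claim no novelty for the splitting in that case. For smooth varieties over an algebraically closed field of characteristic zero and $r=n-1$, the splitting with $m=1$ follows from [ABH]. Mandal returned to the subject in [Ma2]. We know of no earlier bound in terms of $n-r$ for general rings.

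The proof reduces the problem to one smooth example, in the spirit of the universal rings of [Ma1]. That example is treated with the motivic Freudenthal theorem of [ABH] and the Adams spectral sequence. The use of the Adams vanishing line to bound exponents comes from topology: see Crabb and Knapp [CK] on the codegree of vector bundles, which is the topological counterpart of our constant, and Mathew [Mat]. Non-explicit torsion bounds for motivic stable stems are in [AERY]. A comparison of motivic and classical stems is applied to stably free modules in [GW].

### Discussion on Part Two (Sections 5–6)

In (5.1) we construct the examples, of Krull dimension exactly $n$, which show that $N_e$ is needed. Like Mandal, we use Boratyński's method [B] of patching with Suslin's matrix.

We then show (5.2) that *if the dimension is not bounded, Mandal's conclusion holds for the exponent $m$ if and only if $(r-1)!$ divides $m$.* So any improvement of his exponent has to involve the dimension.

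The main construction of Mandal's second part [Ma1, (8.3)] realizes as Chern classes the cycles of certain ideals with free conormal module. In (6.1) we show that, on smooth varieties, *it applies to every cycle in $(i-1)!\,N_{n-i}\,CH^i(X)$ when $2i\ge n+2$.*

We do not determine the least exponent for rings that do not contain $\overline{\mathbb Q}$, or for $n>2r-3$. Nor do we determine the least exponent for the stable conclusion when $r$ and $n$ are both fixed.

# Part One: Sections 1–4. The Splitting Theorems

## 1. A Bound on Torsion

We write $\mathcal H(B)$, $\mathcal H_*(B)$ and $SH(B)$ for the unpointed, pointed and stable motivic homotopy categories over a scheme $B$. Put $S^{s,w}=S^{s-w}\wedge\mathbb G_m^{\wedge w}$. Let $\mathbb S$ be the sphere spectrum and $h=1-\epsilon\in\pi_{0,0}\mathbb S$ the hyperbolic element. Over a field $h=\langle1,-1\rangle$, and $h=2$ if $-1$ is a square.

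**Facts 1.1.**

(a) Over $\mathbb Z$, the stable class of the $m$-th power map of $\mathbb G_m$ is $\frac m2h$ for $m$ even and $1+\frac{m-1}2h$ for $m$ odd [DI, 3.11].

(b) Over a field of characteristic zero, let $w+2\le s\le 2w$. Then the fibre of $S^{s,w}\to\Omega^\infty\Sigma^\infty S^{s,w}$ is $(2(s-w)-2)$-connected. This follows by applying [ABH, Theorem 1] to each $S^{s+2l,w+l}$. Hence stabilization on $[S^{s',w'},S^{s,w}]$ is bijective for $s'-w'\le 2(s-w)-2$ and surjective for $s'-w'=2(s-w)-1$.

(c) Fix a prime $p$. Let $\mathrm{Ext}^{s,f}$ be the $E_2$-term of the classical Adams spectral sequence of the sphere, in stem $s$ and filtration $f$. Suppose $s>0$ and $\mathrm{Ext}^{s,f}\ne0$. By the vanishing theorems of Adams and Liulevicius [R, 3.4.5], $f\ge1$ and $s\ge 2(p-1)f-2$, except that $s=2f-3$ is allowed when $p=2$ and $f\equiv3\pmod 4$. In particular,
$$0<s\le 2e-1\ \text{ and }\ \mathrm{Ext}^{s,f}\ne0\quad\Longrightarrow\quad 1\le f\le v_p(N_e).$$

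**Lemma 1.2.** *Let $(k,c)$ be $(\overline{\mathbb Q},0)$ or $(\mathbb Q(\sqrt{-1}),2)$. Let $s>0$ and $s\ge 2w-1$. If $\mathrm{Ext}^{s+j,f}=0$ for $0\le j\le c$, then the $E_2$-term of the mod $p$ motivic Adams spectral sequence of $\mathbb S$ over $k$ vanishes in stem $s$, filtration $f$ and weight $w$.*

*Proof.* We use Voevodsky's description of the dual Steenrod algebra, with generators $\tau_i,\xi_i$, and the norm residue theorem [V1], [V2]. The group $H^{j,*}(k,\mathbb F_p)$ vanishes unless $0\le j\le c$. Filter the cobar complex by $j$. Steenrod operations raise $j$, so the two units agree on the associated graded complex. For odd $p$, the $j$-th graded piece is the tensor product of $H^{j,*}$ with the classical cobar complex, and the lemma follows.

For $p=2$, the $j$-th piece is $K_j^M(k)/2\otimes C$. Here $C$ is the cobar complex over $\mathbb F_2[\tau]$ with the relations $\tau_i^2=\tau\xi_{i+1}$. The part that contributes has stem $s+j$ and weight $w+j$ in $C$. So it is enough to prove that the cohomology of $C$ in degree $(s,f,w)$ injects into $\mathrm{Ext}^{s,f}$ whenever $s>0$ and $s-2w\ge-3$.

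Put $t=s+f$. A monomial of internal degree $t$ with $a$ factors $\tau_i$ has weight $(t-a)/2$. Setting $\tau=1$ therefore identifies the part of $C$ of degree $t$ and weight $w$ with the subcomplex $a\le t-2w$ of the classical cobar complex. We must show that the quotient complex has no cohomology in degree $f-1$.

Filter the quotient by $a$. By parity, $a\ge t-2w+2\ge f-1$ there. In the associated graded complex the $\tau_i$ are exterior. Just as at odd primes, the Cartan–Eilenberg spectral sequence shows that the cohomology of the $a$-th piece in degree $f-1$ is
$$\mathrm{Ext}^{f-1-a}_{\mathbb F_2[\xi_1,\xi_2,\dots]}(\mathbb F_2,\mathcal Q^a).$$
Here $\mathcal Q^a$ consists of the forms of degree $a$ in $q_0,q_1,\dots$, with coaction $q_i\mapsto\sum_l\xi_{i-l}^{2^l}\otimes q_l$. So only the invariants of $\mathcal Q^{f-1}$ can contribute. Substituting $q_l=0$ for $l>0$ in the coaction shows that the invariants are polynomials in $q_0$. But $q_0^{f-1}$ has internal degree $f-1\neq t$. This proves (1.2). ∎

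**Proposition 1.3.** *Let $\Lambda$ be $\overline{\mathbb Q}$, $\mathbb Q$ or $\mathbb Z$. Let $P\in SH(\Lambda)$ be a finite iterated extension of spheres $S^{2i-1,i}$ with $1\le i\le e$, and put $G=[P,\mathbb S]$.*

1. *If $\Lambda=\overline{\mathbb Q}$, then $N_eG=0$.*
2. *If $\Lambda=\mathbb Q$, then $N_{e+1}hG=0$.*
3. *If $\Lambda=\mathbb Z$, then $hG$ is a torsion group.*

*Proof.* The rational sphere is a sum of two parts, on which $h$ acts as $2$ and as $0$. The first part represents rational motivic cohomology [CD, 16.2.13], which vanishes in negative weights on regular schemes. So $hG$ is torsion over $\mathbb Z$ and over every field. This gives (3).

Now work over one of the fields $k$ of (1.2). Then $h=2$, so $G$ is torsion. Put $N=N_e$ if $c=0$ and $N=N_{e+1}$ if $c=2$. We show that $NG=0$.

Fix $p$. Since $H^{2b+1,b}(k,\mathbb F_p)=0$ for every $b$, the attaching maps of $P$ vanish after smashing with $H\mathbb F_p$. So the cells of $P$ give short exact sequences of $E_1$-terms in the Adams spectral sequence for $[\Sigma^*P,\mathbb S]$. By (1.2) and (1.1c), the $E_2$-term for $P$ lies in filtrations $1,\dots,v_p(N)$, and the $E_2$-term for $\Sigma P$ lies in finitely many filtrations.

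Each group one degree higher thus supports only finitely many differentials, so the spectral sequence converges completely in these two degrees. The field $k$ has characteristic zero and finite cohomological dimension, and contains $\sqrt{-1}$. Hence the Adams completion of $\mathbb S$ has the homotopy groups of the $p$-completion $\mathbb S_p^\wedge$ [HKO, Theorem 1]. It follows that $p^{v_p(N)}$ kills $[P,\mathbb S^\wedge_p]$, and that some power of $p$ kills $[\Sigma P,\mathbb S_p^\wedge]$.

Let $F$ be the fibre of $\mathbb S\to\mathbb S_p^\wedge$. Since $p$ acts invertibly on $F$, the map $[\Sigma P,\mathbb S_p^\wedge]\to[P,F]$ is zero. So the kernel of $G\to[P,\mathbb S_p^\wedge]$ is $[P,F]$, which has no $p$-torsion. Thus $N$ kills the $p$-primary part of $G$ for every $p$. This proves (1).

Finally, restriction from $\mathbb Q$ to $\mathbb Q(\sqrt{-1})$ followed by the transfer is multiplication by the trace form [Ho]. That form is $\langle 2,-2\rangle=h$, and (2) follows. ∎

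## 2. The Universal Homotopy

**Notations 2.1.** Let $v_1,v_2,\dots$ be vectors in a finite-dimensional vector space. Let $\rho_j$ be the codimension of the span of $v_1,\dots,v_j$. We call
$$\omega_j=\sum_{l\le j,\ \rho_l=\rho_{l-1}}\rho_l$$
the *defect* of $v_1,\dots,v_j$.

Let $\Lambda$ be as in (1.3), and let $q>e\ge1$. Consider the Grassmannian over $\Lambda$ of rank $e$ quotients $\mathcal O^{2e}\to W$, with its tautological sections $w_1,\dots,w_{2e}$. A Schubert cell $C$ is specified by the set $\sigma$ of indices at which $\rho_j$ drops.

Let $U\cong\mathbb A^{e^2}$ be the chart on which the $w_s$, $s\in\sigma$, form a basis. In $U$, the cell $C$ is cut out by the coefficients of $w_s$ in $w_j$, for $j\notin\sigma$ and $s>j$. So $C$ is a coordinate subspace of $U$, and its codimension is the defect $\omega_{2e}$. All other points of $U$ have smaller defect.

Let $B^i$ be the open set $\omega_{2e}\le i$, and put $B=B^e$. On $B$ define
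$$V_0=\mathcal O^{q-e}\oplus W,\qquad b=\mathrm{id}\oplus(w_1,\dots,w_e):\mathcal O^q\to V_0,\qquad V=V_0\oplus\mathcal O.$$
Then $B^0$ is the locus where $b$ is an isomorphism. Let $E$ be the complement of the zero section of $V$, and put
$$S=\mathbb A^q\setminus0,\qquad Y=(\mathbb G_m\times B)\cup(\mathbb A^1\times B^0)\subset\mathbb A^1\times B.$$
Let $x$ be the coordinates on $\mathbb A^q$ and $y$ the coordinate on $\mathbb A^1$. For $m\ge0$ we have the $B$-morphism
$$\phi_m:S\times Y\to E,\qquad \phi_m=(b(x),y^m).$$

**Theorem 2.2.** *There are positive integers $N'_e$ and $q_e$, depending only on $e$, such that $\phi_m=\phi_{m'}$ in $\mathcal H(B)$ in each of the following cases:*

1. *$\Lambda=\overline{\mathbb Q}$ and $m\equiv m'\pmod{N_e}$;*
2. *$\Lambda=\mathbb Q$ and $m\equiv m'\pmod{2N_{e+1}}$;*
3. *$\Lambda=\mathbb Z$, $q\ge q_e$, $N_e'$ divides $m$, and $m'=0$.*

*Proof.* Point $S$ by $x_0=(1,0,\dots,0)$, point $Y$ by the section $y=1$, and point $E$ by $(b(x_0),1)$. Since $q>e$, the section $b(x_0)$ is a constant basis vector of $\mathcal O^{q-e}$.

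The given cover of $Y$ shows that $Y$ is the homotopy pushout of $\mathbb G_m\times B\leftarrow\mathbb G_m\times B^0\to B^0$. So $Y\simeq\mathbb G_m\wedge(B/B^0)$ in $\mathcal H_*(B)$, compatibly with the power maps in $y$.

The restriction of $\phi_1$ to $y=1$ extends over $\mathbb A^q\times B$. Its restriction to $x=x_0$ extends over $\mathbb A^1\times B$. Both restrictions are therefore null as pointed maps, and $\phi_1$ factors through a map
$$\Delta:S\wedge Y\simeq S^{2q,q+1}\wedge(B/B^0)\longrightarrow E.$$
Let $\Delta_m$ be the composite of $\Delta$ with the $m$-th power map on the factor $\mathbb G_m$ of $Y$. Then $\phi_m$ is the composite of $\Delta_m$ with $S\times Y\to S\wedge Y$. For $a=0,1$ put
$$G_a(i)=[S^{2q+a,q+1}\wedge(B^i/B^0),\,E]_{\mathcal H_*(B)}.$$
These are groups because $q\ge2$, and $\Delta_m\in G_0(e)$.

By excision, $B^i/B^{i-1}$ is the wedge of the spaces $U/(U\setminus C)$, where $C$ runs over the cells of codimension $i$. On $U$ the bundle $V$ is trivial and the base point of $E$ is constant. So by adjunction the group corresponding to one such cell is
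$$[S^{2q+a+2i,\,q+1+i},\,S^{2q+1,q+1}]_{\mathcal H_*(\Lambda)},\tag{$*$}$$
and the same holds stably.

The spectrum $\Sigma^\infty E\simeq\Sigma^{-1}\mathrm{Th}(V)$ is invertible in $SH(B)$. Let $\pi:B\to\operatorname{Spec}\Lambda$ be the projection. The stable version of $G_0(e)$ is then $[P,\mathbb S]$, where
$$P=\pi_\#\big(S^{2q+1,q+1}\wedge \mathrm{Th}(V)^{-1}\wedge (B/B^0)\big).$$
This $P$ is a finite iterated extension of spheres $S^{2i-1,i}$ with $1\le i\le e$. If $m\equiv m'\pmod2$, then (1.1a) gives
$$\Sigma^\infty\Delta_m-\Sigma^\infty\Delta_{m'}=\tfrac{m-m'}2\,h\,\Sigma^\infty\Delta .$$

In cases (1) and (2) this is zero by (1.3). Since $i\le e\le q-1$, (1.1b) shows that stabilization on $(*)$ is bijective for $a=0$ and surjective for $a=1$. Apply the four lemma to the exact sequences of
$$B^{i-1}/B^0\to B^i/B^0\to B^i/B^{i-1}.$$
By induction on $i$, stabilization is surjective on $G_1(i)$ and injective on $G_0(i)$. Hence $\Delta_m=\Delta_{m'}$.

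For (3), first take $q=e+1$. By (1.3) there is an even $N=N'_e$ for which $\phi_N$ and $\phi_0$ agree stably. By adjunction, regard $\phi_N$ as a map $S\times Y\to E\times_BY$ over $Y$, pointed by $x_0$ and its image. It is stably null, because $\phi_0$ extends over $\mathbb A^q\times Y$. By compactness, its $l$-fold $S^{2,1}$-suspension is null in $\mathcal H_*(Y)$ for all large $l$.

Passing from $q$ to $q+1$ replaces $\phi_N$ by $(x',x)\mapsto(x',\phi_N(x))$. Over $Y$ this is the join of $\phi_N$ with the identity of $\mathbb G_m$, which is its $S^{2,1}$-suspension. So for large $q$ the map $\phi_N$ factors through $Y$ up to homotopy. Therefore
$$\phi_N\simeq(b(x_0),y^N)\simeq(b(x_0),1)\simeq\phi_0 .$$
Composing with $y\mapsto y^{m/N}$ gives (3). ∎

An automorphism of a module $M$ is *isotopic to the identity* if it equals $\theta(1)$ for some automorphism $\theta(T)$ of $M[T]$ with $\theta(0)=1$.

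**Corollary 2.3.** *In each case of (2.2), let $\operatorname{Spec}R\to S\times Y$ be any morphism. Then the pullback of $V$ has an automorphism, isotopic to the identity, that carries $\phi_m$ to $\phi_{m'}$.*

*Proof.* By Jouanolou's device, there is an affine scheme that is a torsor under a vector bundle over $S\times Y$. Every morphism from an affine scheme lifts to it. So we may assume that $R$ is smooth over $\Lambda$.

On smooth affine $\Lambda$-schemes, vector bundles are homotopy invariant by Lindel's theorem (see [AHW1, §5.2]). Hence so are torsors under $GL(V)$ and $GL(V_0)$. By [AHW2, Theorem 2.4.2], two sections of $GL(V)/GL(V_0)$ that agree in $\mathcal H(\operatorname{Spec}R)$ are joined by a chain of elementary $\mathbb A^1$-homotopies.

This quotient is an affine space bundle over $E$. So $\phi_m$ and $\phi_{m'}$ are joined by a chain of unimodular elements $v(T)\in V[T]$. Each module $V[T]/R[T]v(T)$ is extended from $R$. This gives an automorphism $\theta(T)$ with $\theta(0)=1$ and $\theta(T)v(0)=v(T)$. The product of these automorphisms, evaluated at $T=1$, is the required one. ∎

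## 3. The Main Results

In this section $A$ is a noetherian ring of dimension $n$, the sequence $f_1,\dots,f_r$ is regular, and $e=n-r+1$. The integers $N'_e$ and $q_e$ are those of (2.2). Everything rests on the following theorem, which is proved in Section 4.

**Theorem 3.1.** *Assume $n\le 2r-3$. Let $I$ be an ideal with $I+J(1)=A$, such that $I=A$ or $\dim A/I\le r-2$. Let $m\ge1$ and $m'\ge0$. Suppose that a projective module $Q$ of rank $r$ maps onto $IJ(m)$. Then $Q$ maps onto $IJ(m')$ in each of the following cases:*

1. *$A\supset\overline{\mathbb Q}$ and $m'\equiv m\pmod{N_e}$;*
2. *$A\supset\mathbb Q$ and $m'\equiv m\pmod{2N_{e+1}}$;*
3. *$r>q_e$, $N'_e$ divides $m$, and $m'=0$.*

**Theorem 3.2.** *Fix integers $r\le n\le2r-3$ and $m\ge1$. The following are equivalent.*

(i) *$N_{n-r+1}$ divides $m$.*

(ii) *For every noetherian $\overline{\mathbb Q}$-algebra $A$ of dimension $n$ and every regular sequence $f_1,\dots,f_r$ in $A$, each projective module $Q$ of rank $r$ that maps onto $(f_1,\dots,f_{r-1},f_r^m)$ is isomorphic to $Q_0\oplus A$ for some $Q_0$.*

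*Proof.* To see that (i) implies (ii), take $I=A$ and $m'=0$ in (3.1). The converse is (5.1). ∎

**Corollary 3.3.** *Let $r\le n$ be arbitrary, and suppose that a projective module $Q$ of rank $r$ maps onto $J(m)$, where $m\ge1$. Then $[Q]=[Q_0\oplus A]$ in $K_0(A)$, for some projective module $Q_0$, in each of the following cases:*

1. *$A\supset\overline{\mathbb Q}$ and $\gcd((r-1)!,N_e)$ divides $m$;*
2. *$A\supset\mathbb Q$ and $\gcd((r-1)!,2N_{e+1})$ divides $m$;*
3. *$N'_e$ and $\max(e,q_e)!$ both divide $m$.*

*Proof.* If $r\le e+1$, then $(r-1)!$ divides $e!$, which divides $N_e$ and $N_{e+1}$. So $(r-1)!$ divides $m$, and [Ma1, (3.4)] applies with $f_r$ replaced by a power. The same is true in case (3) when $r\le q_e$.

Otherwise (3.1) is available, and it settles case (3) at once. In cases (1) and (2), choose a positive multiple $m'$ of $(r-1)!$ that is congruent to $m$ modulo $N_e$, respectively $2N_{e+1}$. Then $Q$ maps onto $J(m')$, and [Ma1, (3.4)] applies again. ∎

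## 4. Proof of Theorem 3.1

We use the theorem of Eisenbud and Evans [EE] in the form given by Plumstead [P]. Let $R$ be a noetherian ring, $\mathcal P\subset\operatorname{Spec}R$, and $d:\mathcal P\to\mathbb N$. Order $\mathcal P$ by putting $\mathfrak p<\mathfrak q$ if $\mathfrak p\subset\mathfrak q$ and $d(\mathfrak p)>d(\mathfrak q)$. Assume that each set $V(\mathfrak a)\cap\mathcal P$ has only finitely many minimal elements. Let $M$ be a finite module with $\dim M\otimes k(\mathfrak p)>d(\mathfrak p)$ on $\mathcal P$, and let $u\in R$ lie in no prime of $\mathcal P$. The theorem says that every coset of $uM$ contains an element that is nonzero in $M\otimes k(\mathfrak p)$ for all $\mathfrak p\in\mathcal P$.

**Lemma 4.1.** *Let $R$ be noetherian, $u\in R$, and $V_0$ a projective module of rank $q$. Let $b_1,\dots,b_q\in V_0$ be a basis modulo $u$, and put $b_j=0$ for $j>q$. Then there are $v_j\in b_j+uV_0$, for $j\ge1$, whose defects in $V_0\otimes k(\mathfrak p)$ satisfy $\omega_j(\mathfrak p)\le\operatorname{ht}\mathfrak p$ for all $j$ and all primes $\mathfrak p$.*

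*Proof.* At primes containing $u$, all defects are zero for any choice of the $v_j$. Suppose that $v_1,\dots,v_{j-1}$ have been chosen. Put
$$M=V_0/(v_1,\dots,v_{j-1}),\qquad d(\mathfrak p)=\omega_{j-1}(\mathfrak p)+\rho_{j-1}(\mathfrak p)-1-\operatorname{ht}\mathfrak p,$$
and let $\mathcal P$ be the set of primes with $u\notin\mathfrak p$ and $d(\mathfrak p)\ge0$. By induction, $d(\mathfrak p)<\rho_{j-1}(\mathfrak p)=\dim M\otimes k(\mathfrak p)$.

The spectrum is a finite union of locally closed sets $L$ on which $\rho_1,\dots,\rho_{j-1}$ are constant. A minimal element of $V(\mathfrak a)\cap\mathcal P$ is a generic point of some $V(\mathfrak a)\cap L$, so there are finitely many of them. Hence there is $v_j\in b_j+uV_0$ that is nonzero in $M\otimes k(\mathfrak p)$ for all $\mathfrak p\in\mathcal P$.

On $\mathcal P$ we get $\omega_j=\omega_{j-1}$. At the other primes not containing $u$, we get $\omega_j\le\omega_{j-1}+\rho_{j-1}\le\operatorname{ht}\mathfrak p$. ∎

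*Proof of (3.1).* Put $q=r-1$ and $y=f_r$. The assumption $n\le2r-3$ says that $q>e$. Put $V=Q^*$, and let $\phi\in V$ be the given surjection onto $IJ(m)$.

**Step 1. Choice of generators.** Let $l\ge m,m'$. Adding multiples of $y^l$ to $f_1,\dots,f_q$ changes neither $J(m)$ nor $J(m')$.

The row $(f_1,\dots,f_q,y^l)$ is unimodular over $A/I$, and $\dim A/I\le q-1$. By the stable range theorem of Bass, we can add such multiples so that $(f_1,\dots,f_q)$ contains $1-s_0$ for some $s_0\in I$. By prime avoidance, we can then add multiples of $s_0y^l$ to obtain elements $x_1,\dots,x_q$ such that every prime containing them but not $s_0y$ has height at least $q$.

Let $\mathfrak c=(x_1,\dots,x_q)$. Then $\mathfrak c+s_0A=A$, and a prime containing $\mathfrak c$ and $y$ has height at least $r$. Therefore
$$\mathfrak c+I=A,\qquad \dim A/\mathfrak c\le n-q=e.$$
Put $A'=A_{1+\mathfrak c}$ and $V'=V\otimes A'$. Then $IA'=A'$, and $\mathfrak cA'$ lies in the Jacobson radical of $A'$.

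**Step 2. A normal form over $A'$.** Write $\phi=\sum_{i\le q}x_ib_i+y^mb_r$ with $b_i\in V'$. The module $J(m)/J(m)^2$ is free on $x_1,\dots,x_q,y^m$, and $Q$ maps onto it. So $b_1,\dots,b_r$ is a basis of $V'$ modulo $J(m)$, and hence modulo $y^m$.

The element $b_r$ is unimodular. This is clear at maximal ideals containing $y$. At any other maximal ideal, $\phi$ is nonzero and equals $y^mb_r$.

Choose $\lambda_0,\lambda_1:V'\to A'$ such that $\lambda_0(b_r)=1$ and $\lambda_1$ lifts the last coordinate modulo $y^m$. Put $\lambda=\lambda_1+(1-\lambda_1(b_r))\lambda_0$. Then $\lambda(b_r)=1$, and $\lambda(b_i)=y^ma_i$ for $i\le q$, with $a_i\in A'$. We have
$$\phi=\sum_{i\le q}x_i(b_i-y^ma_ib_r)+y^m\Big(1+\sum_{i\le q} a_ix_i\Big)b_r,$$
and $1+\sum a_ix_i$ is a unit. With $V_0=\ker\lambda$, we thus obtain
$$V'\cong V_0\oplus A',\qquad \phi=(b(x),y^m),$$
where $b:A'^q\to V_0$ is an isomorphism modulo $y^m$.

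We are free to replace $b$ by $b+y^mb'$ for any $b'$. This only changes the decomposition of $V'$ by the automorphism $(v,a)\mapsto(v+ab'(x),a)$.

**Step 3. The map to $Y$.** Apply (4.1) over $A/\mathfrak c$ with $u=y^m$, and lift the result to $A'$. We get $v_1,\dots,v_{q+e}\in V_0$ whose defect is at most $e$ at every maximal ideal of $A'$. The first $q$ of them are congruent modulo $y^m$ to the columns of $b$.

A linear dependence among $v_1,\dots,v_{q-e}$ at a maximal ideal would contribute more than $e$ to the defect. So these elements are a basis of a direct summand $A'^{q-e}$. Likewise $v_1,\dots,v_{q+e}$ generate $V_0$, since otherwise at least $e+1$ indices would contribute to the defect.

Modulo $y^m$, the elements $v_1,\dots,v_q$ form a basis. So we can choose a complement $W$ of $A'^{q-e}$ that contains $v_{q-e+1},\dots,v_q$ modulo $y^m$. Let $w_1,\dots,w_{2e}$ be the projections of $v_{q-e+1},\dots,v_{q+e}$ to $W$. They generate $W$ and have defect at most $e$ at all closed points. Since $B$ is open in the Grassmannian, they define a morphism $\operatorname{Spec}A'\to B$.

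By the last remark of Step 2, we may assume that $b=\mathrm{id}\oplus(w_1,\dots,w_e)$. Since $b$ is an isomorphism modulo $y$, the element $y$ lifts our morphism to $Y$.

**Step 4. Patching.** All these data are defined over $A_s$ for some $s\in1+\mathfrak c$, and we may take $s\in I$. Put $t=1-s$, and
$$\psi=(b(x),y^{m'})\in V_s.$$
Since $b$ is an isomorphism modulo $y^{m'}$, we have $\psi(Q_s)=J(m')_s=(IJ(m'))_s$. Since $t\in\mathfrak c$, we also have $\phi(Q_t)=I_t=(IJ(m'))_t$.

The row $x$ is unimodular over $A_{st}$. So we have a morphism $\operatorname{Spec}A_{st}\to S\times Y$, which pulls $\phi_m$ and $\phi_{m'}$ back to $\phi$ and $\psi$. By (2.3), $\psi=\theta\phi$ for an automorphism $\theta$ of $V_{st}$ that is isotopic to the identity.

By Quillen's splitting lemma [Q], such an automorphism has the form $\theta=\theta_1^{-1}\theta_2$, with $\theta_1\in\operatorname{Aut}V_s$ and $\theta_2\in\operatorname{Aut}V_t$. The maps $\theta_1\psi$ and $\theta_2\phi$ then patch to a surjection $Q\to IJ(m')$. This proves (3.1). ∎

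# Part Two: Sections 5–6. Constructions of Projective Modules

## 5. The Exponents Are Sharp

We recall Suslin's theorem [Su]. Over $\mathbb Z[z_1,z_1',\dots,z_a,z_a']/(\sum z_iz_i'-1)$ there is an invertible $a\times a$ matrix with last column $(z_1^{(a-1)!},z_2,\dots,z_a)$. If $a\ge2$, its determinant can be taken to be $1$.

**Theorem 5.1.** *Let $r\le n\le 2r-3$ and $e=n-r+1$, and suppose that $N_e$ does not divide $m$. Then there are a reduced affine algebra $A$ of dimension $n$ over a field containing $\mathbb C$, a regular sequence $f_1,\dots,f_r$ in $A$, and a projective module of rank $r$ that maps onto $J(m)$ and has no free direct summand of rank one.*

*Proof.* Let $\beta_a$ be the Bernoulli numbers, with $\beta_1=\frac12$. For all $a,j\ge1$ with $aj\le e$, we construct an example of dimension $r-1+aj$ with the following property:

(†) If the module has a free summand of rank one, then $m(\beta_a/a)^j$ is an integer. This integer is even when $a=2$ and $j$ is odd.

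This is enough. For a prime $p\le e+1$, take $a=p-1$ and $j=\lfloor e/(p-1)\rfloor$. By the theorem of von Staudt, the conclusion of (†) gives $p^j\mid m$. If $e\equiv2\pmod4$, take $a=2$ and $j=e/2$. Since $\beta_2/2=1/12$, the conclusion gives $2^{e+1}\mid m$. So one of these examples has no free summand. Adjoining polynomial variables raises its dimension to $n$ and preserves all the properties.

**The building blocks.** Put
$$D_a=\operatorname{Spec}\mathbb C[u_1,v_1,\dots,u_a,v_a]/(u_1v_1,\dots,u_av_a),$$
and let $\partial D_a\subset D_a$ be given by $\sum(u_i+v_i)=1$. The real points with $u_i,v_i\ge0$ and $\sum(u_i+v_i)\le1$ form an $a$-ball $|D_a|$. Its boundary sphere $|\partial D_a|$ lies in $\partial D_a$.

Adjoin invertible parameters $t_1,\dots,t_a$ and put $z_i=t_iu_i+v_i$. The $z_i$ vanish simultaneously only at the origin of $D_a$. Let $T^a$ be any torus $\{|t_i|=\varepsilon_i\}$. Then
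$$z:|\partial D_a|\times T^a\to\mathbb C^a\setminus0$$
has degree $\pm1$. Indeed, a point near $0$ with no coordinate in $\mathbb R_{\ge0}$ has exactly one preimage in $|D_a|\times T^a$, and $z$ is a local homeomorphism there.

Glue two copies of $D_a$ along $\partial D_a$ to form $\Sigma_a$. Over $\mathbb C[t_1^{\pm1},\dots,t_a^{\pm1}]$, patch the trivial bundles on the two copies by Suslin's matrix for $z$. On $S^a\times T^a$ the resulting bundle is pulled back from $S^{2a}$, and its top Chern number is $\pm(a-1)!$. So its Chern character is $a\pm\iota$, where $\iota$ generates the top cohomology.

Let $Z=\Sigma_a^j$, with independent parameters on the factors, and let $W$ be the external sum of these $j$ bundles. Let $o\in Z$ be the point given by the origins of the first copies. The fibre of $W$ at $o$ is trivialized.

**The example.** Take $r$ further parameters $t_1,\dots,t_r$. Let $R$ be the ring of Laurent polynomials over $\mathbb C$ in all the parameters, and $K$ its fraction field. Put $\nu=(r-1)!$ and $R'=R[t_1^{1/\nu}]$. Consider
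$$X_1=(\partial D_r\times Z)_R,\qquad X_2=(D_r)_{R'},\qquad X_{12}=(\partial D_r)_{R'}.$$
Then $X_{12}$ is closed in $X_2$, and the point $o$ gives a finite map $X_{12}\to X_1$. Put
$$\mathcal A=\mathcal O(X_1)\times_{\mathcal O(X_{12})}\mathcal O(X_2),\qquad A=\mathcal A\otimes_RK.$$
The ring $\mathcal O(X_1)\times\mathcal O(X_2)$ is finite over $\mathcal A$. By the Artin–Tate lemma, $A$ is a reduced affine $K$-algebra of dimension $r-1+aj$.

Define elements of $\mathcal A$ by
$$f_1=t_1u_1^\nu+v_1^\nu,\qquad f_i=t_iu_i+v_i\quad(2\le i\le r),$$
and put $F=(f_1,\dots,f_{r-1},f_r^m)$. On $X_2$ we have $f_1=(t_1^{1/\nu}u_1+v_1)^\nu$. By Suslin's theorem, $F$ is the last column of an invertible matrix $g$ over $X_{12}$.

Milnor patching along $g$ glues $W\oplus\mathcal O^{r-aj}$ on $X_1$ to $\mathcal O^r$ on $X_2$, and gives a projective $\mathcal A$-module $V$. The last basis vector $\mathbf e$ on $X_1$ and the column $F$ on $X_2$ together form a section of $V$. The ideal of this section is $J(m)$: both ideals are trivial along $X_1$, and they agree on its open complement $X_2\setminus X_{12}$. So $Q=V^*\otimes_RK$ maps onto $J(m)$.

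In $\operatorname{Spec}A$, the ideal $J(m)$ is supported at the origin of $X_2$, where $A$ is Cohen–Macaulay of dimension $r$. So $J(m)$ has grade $r$. By prime avoidance, the generators become a regular sequence after we add to each $f_i$, $i<r$, a suitable combination of the later entries of $F$. Thus $J(m)$ has the required form. Below we keep the original $f_i$.

**Proof of (†).** Suppose that $Q$ has a free summand of rank one. Then $V$ has a nowhere vanishing section $(\psi_1,\psi_2)$ after inverting some nonzero element of $R$. Choose radii for the parameters so that one monomial of this element dominates the sum of the others. The section is then defined over the whole compact torus with these radii. Put
$$M=|\partial D_r|\times T^r,\qquad L=(S^a\times T^a)^j,$$
and fix a point of $L$ over $o$.

By the count of preimages used for $z$, the map $(f_1,\dots,f_r)$ has degree $\pm1$ on $M$. So $F$ has degree $\pm m$ there. Let $M'\to M$ be the $\nu$-fold cover given by $t_1^{1/\nu}$. On $M'$ we have $\psi_2=g\psi_1$, and hence
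$$\deg\psi_2=\deg(g\mathbf e)+\deg\psi_1=\deg F+\deg\psi_1.$$
The left side is zero, because $\psi_2$ extends without zeros over the product of $|D_r|$ with the covering torus. Dividing by $\nu$, we find that $\psi_1$ has degree $\pm m$ on $M$.

Now consider the section $(1-\lambda)\mathbf e+\lambda\psi_1$ of $W\oplus\mathbb C^{r-aj}$ on $M\times L\times[0,1]$. It has no zeros at the two ends. Its relative Euler class $\gamma$ takes the value $\pm m$ on $M\times[0,1]$. Its relative Euler class in complex K-theory has Chern character $\pm\gamma\cdot\varrho(W)$, where $\varrho$ is the multiplicative class of $(\exp x-1)/x$. Since
$$\log\frac{\exp x-1}x=\sum_{i\ge1}\frac{\beta_i}{i}\frac{x^i}{i!},\qquad\text{we have}\qquad \varrho(W)=\prod_{l=1}^j\Big(1\pm\frac{\beta_a}a\,\iota_l\Big).$$
So the top component of that Chern character is $\pm m(\beta_a/a)^j$. As $M\times L$ is a product of spheres, its top cell splits off stably. By Bott periodicity, this number is an integer.

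If $a=2$, then $W$ is a sum of $SL_2$-bundles, so it is spin. Add a trivial real bundle to make the real rank divisible by $8$, and suspend accordingly. The Atiyah–Bott–Shapiro Thom class then gives a class in $KO^0$ whose complexification has the same Chern character, up to sign. The top cell now has dimension congruent to $4j$ modulo $8$. The complexification $\widetilde{KO}(S^{8l+4})\to\widetilde K(S^{8l+4})$ is multiplication by $2$. So for odd $j$ the integer is even. This proves (†) and (5.1). ∎

The next theorem shows that Mandal's factorial is exactly right when the dimension is unrestricted.

**Theorem 5.2.** *Fix $r,m\ge1$. The following are equivalent.*

(i) *$(r-1)!$ divides $m$.*

(ii) *For every smooth affine $\mathbb C$-algebra $A$ and every regular sequence $f_1,\dots,f_r$ in $A$, each projective module $Q$ of rank $r$ that maps onto $J(m)$ satisfies $[Q]=[Q_0\oplus A]$ in $K_0(A)$ for some projective module $Q_0$.*

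*Proof.* By [Ma1, (3.4)], (i) implies (ii). Assume (ii). We may suppose $r\ge3$. Put $q=r-1$, $\nu=q!$ and $F=(f_1,\dots,f_{r-1},f_r^m)$.

Let $U$ be the smooth variety of triples $(V,f,\beta)$ of the following kind. Here $V$ is a point of a Grassmannian of $r$-planes, $f\in\mathbb A^r$, and $\beta:\mathbb C^r\to V$ is a linear map such that $\beta$ is invertible or $\beta(F)\ne0$. Let $\operatorname{Spec}A\to U$ be a Jouanolou device. The $f_i$ form a regular sequence in $A$, and the section $\beta(F)$ of $V$ has the ideal $J(m)$. By (ii), the topological bundle $V$ on $U(\mathbb C)$ is stably equivalent to a bundle of rank $q$.

Let $L_l=(\mathbb{CP}^l)^q$. Form $X_l$ by attaching a $2r$-cell to $S^{2r-1}\times L_l$, along a map of degree $\nu$ into $S^{2r-1}\times\{*\}$. Let $f:X_l\to\mathbb C^r$ be the first projection, extended radially over the cell.

On the boundary of the cell, $F$ has degree $\nu m$. By Bott's theorem it is the last column of a map $g$ to $GL_r(\mathbb C)$, and $g$ represents $\pm m$ in $\pi_{2r-1}GL_r(\mathbb C)=\mathbb Z$. On $S^{2r-1}\times L_l$, take the sum of the $q$ tautological line bundles and a trivial line bundle. Glue it by $g$ to the trivial bundle on the cell, and call the result $V$.

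The last basis vector and $F$ together form a section $\phi$ of $V$. By a partition of unity, there is $\beta:\mathbb C^r\to V$ with $\beta(F)=\phi$ that is the identity near the centre of the cell. So $V$ is pulled back from $U(\mathbb C)$, for a large enough Grassmannian. Hence $V$ is stably equivalent to a bundle of rank $q$ on $X_l$, for every $l$.

A finite complex carries only finitely many rank $q$ bundles with given Chern classes, because the fibre of $BU(q)\to\prod_{i\le q}K(\mathbb Z,2i)$ has finite homotopy groups. So the rank $q$ bundles can be chosen compatibly in $l$. We get a bundle $V_0$ on $\bigcup X_l$. This union contains $S^{2r-1}\times BT$, where $T$ is the maximal torus of $U(q)$.

We now use Notbohm's theorem [N]. Every map $BT\to BU(q)$ is homotopic to $B\alpha$ for a homomorphism $\alpha$. Moreover, the corresponding component of the mapping space is mod $p$ equivalent, for every $p$, to the classifying space of the centralizer of $\alpha$.

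The Chern classes of $V_0$ show that in our case $\alpha$ is conjugate to the inclusion, whose centralizer is $T$. So the classifying map of $V_0$ on $S^{2r-1}\times\{*\}$ factors, after $p$-completion, through $K(\mathbb Z_p^q,2)$. Since $\pi_{2r-1}BU(q)$ is finite, $V_0$ is trivial on this sphere.

On the subcomplex $C=S^{2r-1}\cup_\nu e^{2r}$, the bundle $V_0$ is therefore pulled back from a bundle of rank $r-1$ on $S^{2r}$. Such a bundle has $c_r=0$, so it is stably trivial. On the other hand, the class of $V$ in $\widetilde K(C)=\mathbb Z/\nu$ is $\pm m$. Hence $\nu$ divides $m$. ∎

## 6. An Application to Chern Classes

For smooth varieties, the bound (1.3) lets us apply the construction [Ma1, (8.3)] to multiples of arbitrary cycles.

**Theorem 6.1.** *Let $X=\operatorname{Spec}A$ be a smooth affine variety of dimension $n$ over a field containing $\overline{\mathbb Q}$, and let $r_0\le r\le n\le 2r_0-2$. Let $Q_0$ be a projective module of rank $r_0-1$ that is trivial on every locally complete intersection subscheme of codimension at least $r_0$; for example, $Q_0$ may be free. Let $z_i\in CH^i(X)$ be arbitrary, for $r_0\le i\le r$. Then there is a projective module $Q$ of rank $r$ with*
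$$C_i(Q)=C_i(Q_0)\quad(i<r_0),\qquad C_i(Q)=(i-1)!\,N_{n-i}\,z_i\quad(r_0\le i\le r).$$

*Proof.* Suppose we are given locally complete intersection ideals $J_i$ of height $i$ with $J_i/J_i^2$ free. Then [Ma1, (7.3), (8.3)] gives a module $Q$ of rank $r$ with the lower Chern classes of $Q_0$ and with $C_i(Q)=(-1)^i(i-1)!\,\mathrm{Cycle}(A/J_i)$. So it is enough to show that every element of $N_d\,CH^i(X)$, where $d=n-i$, is the cycle of such an ideal.

By resolution of singularities, each $z\in CH^i(X)$ lifts to a map $\Sigma^\infty X_+\to\Sigma^{2i,i}MGL$. Over $\overline{\mathbb Q}$, the Schubert cells give a filtration $\mathbb S=M_0\to M_1\to\cdots$ of $MGL$, in which $M_l/M_{l-1}$ is a finite sum of spheres $S^{2l,l}$. The spectrum $\Sigma^{2i,i}(MGL/M_d)$ is $(n+1)$-connective and $\dim X=n$. So our map lifts to $\Sigma^{2i,i}M_d$.

Apply (1.3) to $P=\Sigma^{-1}(M_d/\mathbb S)$. It shows that multiplication by $N_d$ on $\mathbb S$ extends to a map $M_d\to\mathbb S$. Since $H^{0,0}(M_d,\mathbb Z)=\mathbb Z$, the composite $\Sigma^\infty X_+\to\Sigma^{2i,i}\mathbb S$ has image $N_dz$ in $CH^i(X)$. By (1.1b) and the inequality $n\le 2i-2$, it comes from an unstable map $X\to S^{2i,i}$.

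In this range, Asok and Fasel [AF] identify $[X,S^{2i,i}]$ with the Euler class group $E^i(A)$, compatibly with the maps to $CH^i(X)$. Every element of $E^i(A)$ is represented by an ideal $J$ of height $i$ together with $i$ generators of $J/J^2$. Since $A$ is regular, $J$ is a locally complete intersection ideal and $J/J^2$ is free. Its cycle is $N_dz$. ∎
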